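# Ultrametricity in Finite Dimensional Spin Glasses with Rare Short Range Impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $\pm J$ Edwards–Anderson spin glass, in any dimension $d\ge2$, is exactly ultrametric once it contains an arbitrarily small concentration of weak random pair couplings of a fixed finite range. The result concerns overlaps measured in large windows, and holds at every positive temperature and in every thermodynamic limit. No mean field perturbation is used, and nothing is assumed about the overlap distribution.

---

In Parisi's solution [1] the low temperature phase of a mean field spin glass contains many equilibrium states, unrelated by any symmetry. They are arranged like the leaves of a tree: in every triangle formed by three states, the two longest sides are equal.

Carrying this picture to a finite dimensional lattice raises two questions. One is whether there are many states. The other is whether the states, however many there are, must be ultrametric. This note is about the second.

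Distances are measured by the overlap $q^{ab}$ of two equilibrium configurations $\sigma^a$ and $\sigma^b$. In zero field each configuration can be reversed, so the relevant set of triples is

$$\mathcal T=\{(q^{12},q^{23},q^{13}):\ q^{12}q^{23}q^{13}\ge0,\ \text{and the two smallest moduli are equal}\}.$$

For positive $q^{12}$ and $q^{23}$ this forces $q^{13}\ge\min(q^{12},q^{23})$, with equality if $q^{12}\ne q^{23}$. Mean field theory also gives the weights of the triangles [2]. If $\zeta$ is the law of $|q^{12}|$, then

$$\mathrm{Prob}\big(|q^{12}|\in du,\ |q^{13}|=|q^{23}|\in dv\big)=\tfrac12\,\zeta(du)\,\zeta(dv),\qquad u>v. \tag{1}$$

The same holds for the two permutations, and the remaining weight is on equilateral triangles.

Cacciuto, Marinari and Parisi [3] simulated the $4d$ $\pm J$ model with two overlaps constrained, and saw the third approach its ultrametric range. Later simulations in $3d$ reached opposite conclusions from one another [4]. Rigorous work rests on Panchenko's theorem [5] that the Ghirlanda–Guerra identities [6] imply ultrametricity. Contucci, Mingione and Starr [7] applied it to the link overlap of Gaussian lattice models, after adding multi-spin interactions of infinite range. Read [8] obtained ultrametricity in short range mixed $p$-spin models when the overlap takes finitely many values. Aronow, Lopatto, Marinari and Parisi [9] treated window overlaps without perturbation, in a Gaussian field and in the limit $d\to\infty$. We know of no earlier proof for a two-body Hamiltonian of fixed finite range in fixed dimension.

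The difficulty is that the identities express stability under interactions among arbitrarily distant spins, and such a Hamiltonian has none to vary. We show that it can imitate them exactly. By the Markov property, a local observable can be read on a surface surrounding it. Far away there are spins that happen to be almost decoupled. We bring these to the surface by relabeling the lattice, moving every other spin a bounded distance, and wire them into a loop that produces the desired interaction. The outcome is another finite modification of the couplings of the same model, and such modifications do not affect the statistics of the overlaps.

Fix $d\ge2$, and put $c=15d$ and $R=6c$. Distances are in the sup norm. A *bond* is a pair of sites of $\mathbb Z^d$ at distance at most $R$. It is *long* unless the two sites are first neighbors, that is, differ by a unit coordinate vector. With $\sigma_A=\prod_{x\in A}\sigma_x$, the Hamiltonian is $H=-\sum_eJ_e\sigma_e$, summed over bonds. We assume:

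**(A)** The $J_e$ are independent and their joint law is translation invariant. Each $J_e$ has support $\mathbb R$, and $\mathbb P(J_e\ne0)\le\epsilon$ for long bonds.

The main example is

$$J_e=J^0_e+\gamma\,\nu_e\,g_e. \tag{2}$$

Here $J^0$ is the Edwards–Anderson coupling: $\pm1$ (or Gaussian) on first neighbors and zero otherwise. The $g_e$ are standard Gaussians, and $\nu_e$ is $1$ with probability $\epsilon$ and $0$ otherwise. Both $\epsilon>0$ and $\gamma>0$ may be as small as one likes, and they do not depend on the volume. Since (A) is preserved by scaling, we absorb the inverse temperature into $J$.

Let $\Gamma$ be the Gibbs measure on a torus of side $L$, extended periodically. The laws of $(J,\Gamma)$ are tight as $L\to\infty$. If $K$ differs from $J$ on finitely many pairs of sites, not necessarily bonds, write

$$\Gamma_K\propto\exp\Big(\sum_e(K_e-J_e)\sigma_e\Big)\,\Gamma .$$

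Let $\Gamma^B$ denote $\Gamma_K$ when $K$ vanishes on a finite set $B$ of bonds and equals $J$ elsewhere. Every limit law has three properties.

1. It is translation invariant, and $J$ has the law (A).
2. $\Gamma$ is almost surely a Gibbs state for $J$.
3. For every finite $B$, $J_B$ is independent of $(J_{B^c},\Gamma^B)$.

Their local versions hold on large tori. They pass to the limit because $\Gamma^B$ is continuous in $(J,\Gamma)$, and because property 2 says that $\Gamma^B$ is invariant under reversal of any spin whose bonds all lie in $B$. We call any law with these properties a *metastate* [10].

Brackets $\langle\cdot\rangle$ and $\langle\cdot\rangle_K$ denote averages over independent replicas from $\Gamma$ and $\Gamma_K$, and $\mathbb E$ is the average over $(J,\Gamma)$. For a finite set $A$ and windows $W=[-\ell,\ell]^d$, the ergodic theorem gives the overlaps

$$q_A^{ab}=\lim_{\ell\to\infty}\frac1{|W|}\sum_{x\in W}\sigma^a_{A+x}\sigma^b_{A+x}.$$

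The spin overlap is $q=q_{\{0\}}$. The link overlap is the mean of $q_A$ over the first neighbor pairs $A$ containing the origin. Put $Q_A=q_A$ for $|A|$ even and $Q_A=q_A^2$ for $|A|$ odd.

To allow for coexisting phases we condition on a translation invariant function $U$ of $(J,\Gamma)$, defined in the proof. It lists the densities of even one-replica observables, and is constant if the metastate is ergodic. We write $\mathbb E'$ and $\mathbb P'$ for the joint average over disorder and replicas given $U$, and from now on $\zeta$ is the law of $|q^{12}|$ under $\mathbb P'$.

**Theorem.** *For every $d\ge2$ there is $\epsilon_0>0$ such that, under* (A) *with $\epsilon\le\epsilon_0$, the following hold at every positive temperature and in every metastate.*

*(a) Almost surely $(q^{12},q^{23},q^{13})\in\mathcal T$.*

*(b) Let $n\ge2$. For every bounded measurable function $f$ of the overlaps $q_A^{ab}$ with $a<b\le n$, and every bounded measurable function $\xi$ of finitely many $Q_A$,*

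$$n\,\mathbb E'[f\,\xi^{1,n+1}]=\mathbb E'[f]\;\mathbb E'[\xi^{12}]+\sum_{a=2}^n\mathbb E'[f\,\xi^{1a}]. \tag{3}$$

*In particular, the mean field formula* (1) *holds under $\mathbb P'$.*

*(c) Every finite nonnegative combination of the $Q_A$, such as the link overlap, is ultrametric. Any two of them, $Q$ and $\tilde Q$, are synchronized: under $\mathbb P'$ the support of $(Q^{12},\tilde Q^{12})$ contains no two points ordered oppositely by the two coordinates.*

In finite volume terms, (a) says that the mean square distance from $\mathcal T$ of the three overlaps in $W$ tends to zero. One first lets $L\to\infty$ along any convergent subsequence, and then $\ell\to\infty$.

Three limitations should be stated plainly. The theorem covers (2) for every sufficiently small $\epsilon>0$, but not the model with $\epsilon=0$ simulated in [3], which remains open. It concerns window overlaps [11], not the overlap of the whole torus. And it does not assert that $\zeta$ is nontrivial: it shows that whatever replica symmetry breaking occurs has the hierarchical form. We have made no effort to reduce the range $R=90d$.

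We now give the proof. If $u$ is a bounded function of finitely many couplings and finitely many spins of $n$ replicas, let $\bar u$ be the upper limit, as $\ell\to\infty$, of the average of its translates over $W$. A *macroscopic* function is a bounded Borel function of countably many such $\bar u$. It is translation invariant, and is unchanged when finitely many spins or couplings are altered. A *local* function depends on finitely many spins only, and $\varphi^a$ means $\varphi(\sigma^a)$. By $\mathbb E[\,\cdot\,|J]$ we mean integration against a fixed regular conditional law of $\Gamma$.

The first lemma combines relabeling with the covariance argument behind stochastic stability in short range models [8,12].

**Lemma 1.** *Let $F$ be macroscopic and $\varphi$ local, with $\mathbb E[\langle F\varphi^1\rangle|J]=0$ almost surely. For almost every $J$, we have $\mathbb E[\langle F\varphi^1\rangle_K|J]=0$ for all $K$ such that:*

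- *$K$ differs from $J$ on finitely many pairs;*
- *some permutation $\pi$ of finitely many sites, fixing the support of $\varphi$ pointwise, sends every pair with $K_{xy}\neq0$ to a bond.*

*Proof.* Suppose first that $K$ differs from $J$ only on a finite set $B$ of bonds. Then $\langle F\varphi^1\rangle_K$ is a function of $K_B$, $J_{B^c}$ and $\Gamma^B$. By property 3, its conditional expectation given $J$ has the form $\Psi(K_B,J_{B^c})$, and $\Psi$ is continuous in $K_B$. The hypothesis says that $\Psi(J_B,J_{B^c})=0$ almost surely. Since $J_B$ has full support, $\Psi(\cdot,J_{B^c})$ vanishes identically for almost every $J_{B^c}$. There are only countably many $B$.

In general, put $K^\pi_{\pi(x)\pi(y)}=K_{xy}$. Take a finite set $\Lambda$ containing the sites moved by $\pi$ and all the modified pairs. By property 2, $\Gamma_K$ is proportional to

$$\exp\Big(\sum_{e\cap\Lambda\ne\emptyset}K_e\sigma_e\Big)\,\mu(d\sigma_{\Lambda^c}),$$

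where $\mu$ does not depend on $K$. Relabeling the spins by $\pi$ therefore carries $\Gamma_K$ to $\Gamma_{K^\pi}$. It changes neither $F$ nor $\varphi$, and the first case applies to $K^\pi$. ∎

Spins that carry long bonds cannot be moved freely, so the construction must avoid them. Partition $\mathbb Z^d$ into cubes of side $c$, called *cells* and indexed by $\mathbb Z^d$. Two cells are adjacent if their indices are at distance one. A cell is *bad* if a long bond with nonzero coupling has an endpoint within distance $R$ of it, and *good* otherwise. For a set $D$ of cells, $\partial D$ is the set of cells outside $D$ and adjacent to it.

**Lemma 2.** *If $\epsilon$ is small enough, then almost surely every finite set of cells is contained in a finite set $D$ with these properties:*

- *$\partial D$ is connected and all its cells are good;*
- *from each cell of $\partial D$ starts an infinite self-avoiding path of good cells outside $D$, and no cell lies on more than three of these paths.*

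*Proof.* We use two standard facts.

First, if $D$ is finite and both $D$ and its complement are connected, then $\partial D$ is connected [13]. Otherwise split $\partial D$ into two nonadjacent parts. Every triangle of the adjacency graph contains an even number of edges between $D$ and the first part. Triangles generate all cycles modulo two, so the same is true of every cycle. But a cycle that enters $D$ from the first part, leaves through the second and closes outside $D$ contains exactly one such edge.

Second, call a finite set of cells *anchored* if each of its connected components, of size $j$ say, contains one of the first $j$ cells on the positive first axis. There are at most $(4e3^d)^N$ anchored sets of size $N$. Badness has a finite range of dependence, so any $j$ given cells are all bad with probability at most $(C\epsilon)^{j/C}$, where $C=C(d)$. By a union bound and Borel–Cantelli, for small $\epsilon$ there are almost surely only finitely many anchored sets in which a fraction at least $3^{-d-1}$ of the cells is bad.

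Let $D_0$ be a cube of cells containing the origin and the given set. As long as $D_k$ lacks the required properties, we enlarge it by a set $S$ chosen as follows.

(i) If $\partial D_k$ contains a bad cell, let $S$ consist of that cell.

(ii) Otherwise the required paths do not exist. By compactness, for some large box there is no such system of paths even up to the exit from the box. Apply the max-flow min-cut theorem, with a unit source at each cell of $\partial D_k$ and capacity three at each good cell outside $D_k$. It gives a set $X\subset\partial D_k$ and a set $Y$ of good cells, with $|X|>3|Y|$, such that every good path outside $D_k$ from $X$ to the exterior of the box meets $Y$. Let $S$ be the set of cells reached from $X\setminus Y$ by good paths outside $D_k\cup Y$. Then $S$ is finite and contains more than $2|Y|$ cells of $\partial D_k$. Every good cell outside $D_k\cup S$ and adjacent to $S$ belongs to $Y$.

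Let $D_{k+1}$ be $D_k\cup S$ together with the finite components of its complement. Every $\partial D_k$ is connected and surrounds the origin, so $Z_k=\partial D_0\cup\dots\cup\partial D_k$ is anchored.

Let $N_k^+$ and $N_k^-$ count the good and bad cells of $Z_k$. A step (i) adds at most $3^d$ cells and absorbs a bad one. A step (ii) adds at most $|Y|$ good cells and absorbs more than $2|Y|$ good ones. No cell is absorbed twice, so

$$N_k^+\le|\partial D_0|+3^dN_k^-+\tfrac12N_k^+ .$$

Hence $|Z_k|\le2|\partial D_0|+(2\cdot3^d+1)N_k^-$. If the process never stopped, $|Z_k|$ would diverge and the bad fraction would eventually exceed $3^{-d-1}$. This contradicts the second fact. ∎

The next statement is the central step. It gives the linear response to every even local interaction, whether or not the Hamiltonian contains it.

**Proposition 3.** *Let $F$ be a macroscopic function of $n$ replicas, and let $\psi$ be local and even under global spin reversal.*

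*(a) If $\mathbb E[\langle F\rangle|J]=0$ almost surely, then almost surely*

$$\mathbb E\Big[\Big\langle F\Big(\sum_{a=1}^n\psi^a-n\psi^{n+1}\Big)\Big\rangle\Big|J\Big]=0 .$$

*(b) If $\mathbb E[\langle F\varphi^1\rangle|J]=0$ almost surely for every even local $\varphi$, then for every such $\varphi$, almost surely*

$$\mathbb E\Big[\Big\langle F\varphi^1\Big(\sum_{a=2}^n\psi^a-n\psi^{n+1}\Big)\Big\rangle\Big|J\Big]=0 .$$

*Proof.* In case (a) take $\varphi=1$. Condition on the long couplings, and fix $D$ and the paths of Lemma 2 so that the union $V$ of the cells of $D$ contains the supports of $\varphi$ and $\psi$.

Call a cell *$\delta$-weak* if all first neighbor couplings touching it have modulus at most $\delta$. These couplings are independent of the long ones and have $0$ in their support. Almost surely, then, each path contains infinitely many $\delta$-weak cells for every $\delta>0$. Fix such a $J$, for which Lemma 1 also holds.

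*The surface.* A nonzero long bond leaving $V$ would make a cell of $\partial D$ bad. So $V$ is coupled only to the set $P$ of its exterior first neighbors. Each cell of $\partial D$ contains at most $2dc^{d-1}$ sites of $P$.

The conditional expectation $\hat\psi$ of $\psi$, given the spins outside $V$, is an even function of the spins in $P$. It is therefore a linear combination of monomials $\sigma_A$ with $A\subset P$ and $|A|$ even, with coefficients depending only on $J$. Fix one nonempty such $A$.

*The loop.* Walk around a spanning tree of $\partial D$, traversing each edge twice. Each cell is visited at most $3^d$ times. At each visit list one site of the cell, and at the first visit list also all its sites in $P$. This gives a cyclic list $y_1,\dots,y_M$, with $y_0=y_M$, in which consecutive sites lie in equal or adjacent cells. Each cell contributes at most $2dc^{d-1}+3^d\le m/2$ entries, where

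$$m=5dc^{d-1}=c^d/3 .$$

By pairing the elements of $A$ and telescoping along the list, we can write

$$\sigma_A=\prod_{i=1}^M\chi_i ,$$

where each $\chi_i$ is either $1$ or $\sigma_{y_{i-1}}\sigma_{y_i}$ with $y_{i-1}\neq y_i$.

*Free spins.* Stop each path at a $\delta$-weak cell outside $\partial D$. At most three paths use a cell and $3m=c^d$, so each path can be allotted $m$ sites of its own in each of its cells. Arrange these into $m$ *lanes*, each with one site per cell of the path. All lanes are disjoint and lie outside $V$.

Let $J^\delta$ be $J$ with all couplings at the last sites of the lanes set to zero. This changes at most $2dm|\partial D|$ couplings, each by at most $\delta$. Under $\Gamma_{J^\delta}$ the spins at these sites are uniform and independent of everything else; we call them *free*. To each index $i$ assign two free spins $w_i,w_i'$ of its own, from lanes that start in the cell of $y_i$, and put $w_0=w_M$.

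*The interaction.* We use a star transformation of the classical kind [14]. For four spins,

$$\sum_{w'=\pm1}e^{\lambda w'(s_1+s_2+s_3+s_4)}=\exp\Big(\alpha_0+\alpha_2\sum_{j<k}s_js_k+\alpha_4\,s_1s_2s_3s_4\Big),$$

$$\alpha_4=\frac18\log\frac{\cosh4\lambda}{\cosh^42\lambda}.$$

The coefficient $\alpha_4$ is continuous in $\lambda$, vanishes at $\lambda=0$ and is negative otherwise. Put $t=\tanh\alpha_4$, and obtain $K$ from $J^\delta$ by the following additions.

- If $\chi_i=1$, couple $w_{i-1}$ to $w_i$ with strength $\alpha_4$.
- Otherwise couple $w_i'$ with strength $\lambda$ to each of $w_{i-1},w_i,\sigma_{y_{i-1}},\sigma_{y_i}$, and add $-\alpha_2$ to each of the six pairs among these four spins.

Summing over the free spins multiplies the weight of the other spins by a constant times

$$2^{-M}\sum_{w}\prod_{i=1}^M(1+t\,w_{i-1}w_i\chi_i)=1+t^M\sigma_A. \tag{4}$$

*The relabeling.* On each lane $z_0,\dots,z_k$ put $\pi(z_j)=z_{j+1}$ for $j<k$ and $\pi(z_k)=z_0$. Let $\pi$ fix all other sites. Every spin that is not free moves by less than $2c$, and $w_i,w_i'$ land in the cell of $y_i$.

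A nonzero coupling of $J^\delta$ touches no free spin. If one of its endpoints moves, that endpoint lies in a good cell. The coupling then joins first neighbors, and its image has length less than $4c$. Any two spins involved in the $i$-th addition land at distance less than $6c=R$. Thus $K$ satisfies the conditions of Lemma 1.

*Conclusion.* Neither $F$ nor $\varphi$ depends on the free spins. By Lemma 1 and (4), $F\varphi^1$ has conditional mean zero given $J$ when the replicas are drawn from $\Gamma_{J^\delta}$ reweighted by $1+\eta\sigma_A$, with $\eta=t^M$. The numbers $M$ and $m|\partial D|$ do not depend on $\delta$. Letting $\delta\to0$ gives

$$\mathbb E\left[\frac{\big\langle F\varphi^1\prod_{a=1}^n(1+\eta\sigma_A^a)\big\rangle}{\langle1+\eta\sigma_A\rangle^n}\,\middle|\,J\right]=0$$

for all $\eta$ in an interval with endpoint $0$. Differentiate at $\eta=0$ and take the linear combination over $A$. The constant monomial contributes zero, so

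$$\mathbb E\Big[\Big\langle F\varphi^1\Big(\sum_{a=1}^n\hat\psi^a-n\hat\psi^{n+1}\Big)\Big\rangle\Big|J\Big]=0 .$$

Since $F$ does not depend on the spins in $V$, we may replace $\hat\psi^a$ by $\psi^a$ for $a\ge2$. If $\varphi=1$ we may do so for $a=1$ as well, which proves (a). In case (b) the term $a=1$ vanishes by hypothesis, because $\varphi\hat\psi$ is a combination of even monomials. ∎

**Proof of the Theorem.** *The variable $U$.* Consider the countable family of functions $u=\kappa(J)\sigma_A$. Here $|A|$ is even, and $\kappa$ is the indicator that finitely many couplings lie in prescribed rational intervals. Let $U$ be the list of all the corresponding $\bar u$, evaluated on the first replica.

The function $\mathbb E[\langle\bar u\rangle|J]$ is translation invariant, hence constant by ergodicity of $J$. Apply Proposition 3(a) with $n=1$, $F=\bar u-\mathbb E\langle\bar u\rangle$ and $\psi=\sigma_A$, and multiply by $\kappa(J)$. This gives

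$$\mathbb E\big[\langle\bar u\,u\rangle-\langle\bar u\rangle\langle u\rangle\big]=0 .$$

Averaging over translations replaces $u$ by $\bar u$, so $\bar u$ has no thermal variance. Hence $U$ is almost surely the same for all replicas, and the replicas are exchangeable under $\mathbb P'$. This is a form of the single-replica equivalence of Newman, Read and Stein [15].

*The identities.* Let $h$ be a bounded Borel function and put $F=h(U)(f-\mathbb E'f)$, which is macroscopic. For each $u$ in the family, translation invariance gives

$$\mathbb E\langle Fu^1\rangle=\mathbb E\langle F\bar u^1\rangle=0 ,$$

because $\bar u^1$ is a coordinate of $U$. As $\kappa$ varies, this shows that $\mathbb E[\langle F\sigma_A^1\rangle|J]=0$ for every even $A$. Proposition 3(b) with $\varphi=\psi=\sigma_A$ now yields

$$\mathbb E\Big\langle F\Big(\sum_{a=2}^n\sigma_A^1\sigma_A^a-n\,\sigma_A^1\sigma_A^{n+1}\Big)\Big\rangle=0. \tag{5}$$

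Let $\xi=q_{A_1}\cdots q_{A_k}$ with $\sum_j|A_j|$ even. Every monomial in the $Q_A$ has this form. Then $\xi^{ab}$ is the limit of the average of $\sigma_A^a\sigma_A^b$ over $x_1,\dots,x_k\in W$, where $A$ is the symmetric difference of the sets $A_j+x_j$. Each such $A$ is even. Since $h$ is arbitrary, (5) gives

$$\mathbb E'\Big[(f-\mathbb E'f)\Big(\sum_{a=2}^n\xi^{1a}-n\,\xi^{1,n+1}\Big)\Big]=0 .$$

By exchangeability the second factor has mean $-\mathbb E'\xi^{12}$, and (3) follows for this $\xi$. Countably many polynomials $f$ and $\xi$ determine the joint laws involved. So for almost every $U$, (3) holds for all bounded measurable $f$ and $\xi$.

*Ultrametricity.* We quote two results about an infinite, bounded, positive semidefinite random array whose law is invariant under permutations of the indices.

- By the Dovbysh–Sudakov theorem [16], its off-diagonal entries are distributed as the scalar products of vectors drawn independently from a random probability measure on a separable Hilbert space.
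- By Panchenko's theorem [5,16], if these entries $Q^{ab}$ satisfy (3) for all bounded measurable functions $f$ and $\xi$ of them, then $Q^{12}\ge\min(Q^{13},Q^{23})$ almost surely.

Every finite nonnegative combination of the $Q_A$ is such an array under $\mathbb P'$, by the Schur product theorem, and is therefore ultrametric. In particular $|q|$ is ultrametric. For $n=2$, (3) says that $(|q^{12}|,|q^{13}|)$ is with probability one half an independent pair, and with probability one half a repeated value. Together with ultrametricity this gives (1), and completes (b).

Synchronization follows by Panchenko's argument [17]. If it failed, (3) with $n=2$ would give positive probability to the event $Q^{12}<Q^{13}$, $\tilde Q^{12}>\tilde Q^{13}$. On this event $Q^{23}=Q^{12}$ and $\tilde Q^{23}=\tilde Q^{13}$. Then $(Q+\tilde Q)^{23}$ is strictly smaller than the other two entries, which contradicts the ultrametricity of $Q+\tilde Q$. This proves (c).

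*Signs.* It remains to control the signs in (a); for mean field models see [18]. Fix a rational $r>0$ with $p=\mathbb P'(|q^{12}|<r)>0$. Let $\mathcal E_n$ be the event that $|q^{ab}|<r$ for all $a<b\le n$.

On $\mathcal E_n$ the $n$ events $\{|q^{a,n+1}|\ge r\}$ are disjoint, by ultrametricity of $|q|$. By (3), each has probability $(1-p)/n$ given the *signed* overlaps of the first $n$ replicas. Hence $\mathcal E_{n+1}$ has the constant conditional probability $p$ on $\mathcal E_n$.

It follows that the laws of $(q^{ab})_{a,b\le n}$ given $\mathcal E_n$ are consistent in $n$. They define an infinite positive semidefinite array, invariant under permutations, with off-diagonal entries in $(-r,r)$. Represent these entries as scalar products of vectors $v^a$. By continuity of the scalar product, $\|v\|^2\le r$ on the support of the sampling measure.

Choose $\omega=\pm1$ with $\omega q^{12}=|q^{12}|$. Almost surely on $\mathcal E_3$,

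$$(q^{13}-\omega q^{23})^2\le\|v^1-\omega v^2\|^2\,\|v^3\|^2\le2r\,(r-|q^{12}|).$$

This is also true, vacuously, when $p=0$. Label the replicas so that $|q^{12}|$ is the largest of the three moduli, and let $r$ decrease to it. We obtain $q^{13}=\omega q^{23}$, which proves (a). ∎

Finally we return to the two experiments of [3]. In them the constraint is imposed and normalized separately in each sample, so a rare event could in principle dominate the result.

Let $I_1,I_2\subset(0,1]$ be closed intervals. Let $\mathcal C$ be the event that the overlaps in $W$ satisfy $q_W^{12}\in I_1$ and $q_W^{23}\in I_2$. In the first experiment $I_1=I_2$, and the ultrametric range of the third overlap is $\mathcal A=[\min I_2,1]$. In the second $I_2$ lies strictly below $I_1$, and $\mathcal A=I_2$.

**Corollary.** *Under the hypotheses of the Theorem, take a sequence of tori converging to a metastate in which $\zeta$ almost surely charges the interiors of $I_1$ and $I_2$. In both experiments,*

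$$\lim_{\ell\to\infty}\ \lim_{L\to\infty}\ \mathbb E\,\frac{\big\langle\mathbf 1_{\mathcal C}\,\mathrm{dist}(q_W^{13},\mathcal A)^2\big\rangle}{\langle\mathbf 1_{\mathcal C}\rangle}=0 .$$

*Proof.* For fixed large $\ell$ the ratio is a bounded function of $\Gamma$. It is continuous at every Gibbs state, because every configuration in $W$ has positive probability. So the limit in $L$ is the same expression evaluated in the metastate.

Let $I$ be the interior of either interval. By (3), the probability that none of $|q^{12}|,\dots,|q^{1,n+1}|$ lies in $I$ is

$$\prod_{k=1}^n\Big(1-\frac{\zeta(I)}k\Big),$$

which tends to zero. Limits from tori are invariant under spin reversal. Therefore, for almost every replica, the configurations whose overlap with it lies in $I$ have positive $\Gamma$-measure.

Apply this to $\sigma^2$ and both intervals. By Fatou's lemma, $\liminf_\ell\langle\mathbf 1_{\mathcal C}\rangle>0$ almost surely. The numerator tends to zero almost surely by part (a) of the Theorem, and bounded convergence finishes the proof. ∎

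The hypothesis on $\zeta$ is the consistency condition already required in [3]: the constrained values must belong to the support of the overlap distribution. Under that condition, for the model (2) and overlaps in windows, the weight outside the ultrametric range vanishes in the limit in both experiments.

---

[1] G. Parisi, Phys. Rev. Lett. **43**, 1754 (1979).

[2] M. Mézard, G. Parisi, N. Sourlas, G. Toulouse and M. Virasoro, J. Physique **45**, 843 (1984).

[3] A. Cacciuto, E. Marinari and G. Parisi, J. Phys. A **30**, L263 (1997); cond-mat/9608161.

[4] G. Hed, A. P. Young and E. Domany, cond-mat/0310609; P. Contucci, C. Giardinà, C. Giberti, G. Parisi and C. Vernia, cond-mat/0607376.

[5] D. Panchenko, Ann. of Math. **177**, 383 (2013).

[6] S. Ghirlanda and F. Guerra, J. Phys. A **31**, 9149 (1998).

[7] P. Contucci, E. Mingione and S. Starr, arXiv:1212.5281.

[8] N. Read, arXiv:2406.13071.

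[9] P. M. Aronow, P. Lopatto, E. Marinari and G. Parisi, arXiv:2612.47098.

[10] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990); C. M. Newman and D. L. Stein, Phys. Rev. Lett. **76**, 4821 (1996).

[11] E. Marinari, G. Parisi, F. Ricci-Tersenghi and J. J. Ruiz-Lorenzo, cond-mat/9804017.

[12] M. Aizenman and P. Contucci, J. Stat. Phys. **92**, 765 (1998); L.-P. Arguin and M. Damron, arXiv:1010.2677.

[13] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).

[14] M. E. Fisher, Phys. Rev. **113**, 969 (1959). For the simulation of general interactions by pair couplings, see also G. De las Cuevas and T. S. Cubitt, Science **351**, 1180 (2016).

[15] C. M. Newman, N. Read and D. L. Stein, arXiv:2207.10208.

[16] D. Panchenko, *The Sherrington–Kirkpatrick Model* (Springer, 2013), Chapters 1 and 2.

[17] D. Panchenko, Ann. Probab. **43**, 3494 (2015).

[18] P. M. Aronow and P. Lopatto, arXiv:2609.17442.
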